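\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\la{\lambda}
\newcommand\cR{{\mathcal R}}
\newcommand\cM{{\mathcal M}}
\newcommand\E{{\mathbb E}}
\newcommand\one{{\bf 1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\title{Two cycle types suffice in the Erd\H{o}s-Ko-Rado theorem for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that no quotient $\pi^{-1}\sigma$ of two elements of a set $S$ of
permutations of $n$ points is a derangement. Deza and Frankl proved that
$|S|\le(n-1)!$, and Cameron and Ku proved that equality holds only for
cosets of point stabilizers. We show, for every $n$, that the bound holds
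if we forbid just one even cycle type of derangements, and that the
characterization holds if we also forbid one odd type. Both types are
arbitrary. We also find all the extremal sets for a single even type,
except for one type with $n=8$. New extremal sets appear for involutions.
The main tool is the inequality $\chi(g)\ge-\chi(1)/(n-1)$, which we prove
for every character $\chi$ and every even derangement $g$.
\end{abstract}

\section{Introduction}

Cameron and Ku~\cite{CK} characterized the largest intersecting families
of permutations, and Godsil and Meagher~\cite{GM} gave an algebraic proof
of their theorem. In this paper we show that almost all of its hypothesis
can be discarded.

Let $S(n)$ and $A(n)$ be the symmetric and alternating groups on
$\{1,\dots,n\}$. A \textsl{derangement} is a permutation with no fixed
points, and $S\subseteq S(n)$ is \textsl{intersecting} if
$\pi^{-1}\sigma$ is not a derangement for any $\pi,\sigma\in S$. The basic
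examples are the cosets of point stabilizers,
\[
S_{i,j}=\{\pi\in S(n):\pi(i)=j\}.
\]

\begin{theorem}[Deza and Frankl~\cite{DF}; Cameron and Ku~\cite{CK};
Larose and Malvenuto~\cite{LM}]\label{thm:ck}
Let $n\ge2$. An intersecting subset of $S(n)$ has size at most $(n-1)!$,
and the sets $S_{i,j}$ are the only ones of this size.
\end{theorem}

This theorem has been extended in several directions. Ku and
Wong~\cite{KW} proved the analogue for $A(n)$, and Ellis~\cite{El} proved
a stability version for large $n$. Ellis, Friedgut and Pilpel~\cite{EFP}
treated families in which any two permutations agree on $t$ points, and
Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS} have now solved that
problem for all $t$ once $n$ is large. Ellis and Lifshitz~\cite{EL} showed
that, for fixed $t$ and large $n$, it is enough to forbid agreement on
exactly $t-1$ points. When $t=1$, each of these results still forbids
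every derangement.

Say that $S$ \textsl{avoids} a permutation $g$ if $\pi^{-1}\sigma$ does
not have the cycle type of $g$ for any $\pi,\sigma\in S$. Independent sets
in Cayley graphs of this kind are considered in Ahmadi's thesis~\cite{Ah}.
Keller, Lifshitz and Sheinfeld~\cite{KLS} bound the density of a set that
avoids an even permutation with a fixed number $t$ of fixed points by
$n^{-\Omega(t)}$, but this says nothing about derangements. Our main
result is the following.

\begin{theorem}\label{thm:main}
Let $g\in S(n)$ be an even derangement and suppose that $S\subseteq S(n)$
avoids $g$. Then:
\begin{enumerate}[(a)]
\item $|S|\le(n-1)!$.
\item If $|S|=(n-1)!$ and $S$ also avoids some odd derangement, then
$S=S_{i,j}$ for some $i$ and $j$.
\end{enumerate}
\end{theorem}

The hypothesis is best possible. If only odd types are forbidden, then
$A(n)$ avoids them. If only even types are forbidden, then the even
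elements of $S_{1,1}$ together with the odd elements of $S_{1,2}$ avoid
them. So for $n\ge4$, forbidding a set of cycle types of derangements
gives the conclusion of Theorem~\ref{thm:ck} if and only if the set
contains a type of each parity.

When a single even type is forbidden, the two cosets of $A(n)$ do not
interact, and it is enough to describe the extremal subsets of $A(n)$.
For points $i\ne j$, a point $a$ and a set $B$ of points other than $a$,
define
\[
R(i,j,a,B)=\{\pi:\pi(i)=a,\ \pi(j)\in B\}\cup
\{\pi:\pi(j)=a,\ \pi(i)\notin B\}.
\]

\begin{theorem}\label{thm:single}
Let $g\in S(n)$ be an even derangement. The subsets of $A(n)$ of size
$(n-1)!/2$ that avoid $g$ are as follows.
\begin{enumerate}[(a)]
\item If $g$ is not an involution, they are the sets $S_{i,j}\cap A(n)$,
together with the cosets of the transitive copies of $A(5)$ when $n=6$ and
$g$ has type $(4,2)$.
\item If $g$ is an involution and $n\ge12$, they are the sets
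$R(i,j,a,B)\cap A(n)$ and their images under $\pi\mapsto\pi^{-1}$.
\end{enumerate}
\end{theorem}

This leaves the involutions with $n=4$, where the extremal sets are the
transversals of the Klein four-group, and with $n=8$, where we have not
classified them.

We follow the plan of Godsil and Meagher~\cite{GM}: first find the modules
that contain the characteristic vector of an extremal set, and then find
the $01$-vectors in those modules. For the first step we prove that
\begin{equation}\label{eq:key}
\chi(g)\ge-\frac{\chi(1)}{n-1}
\end{equation}
for every irreducible character $\chi$ and every even derangement $g$.
Renteln~\cite{Re} proved the corresponding inequality for the average over
all derangements. For sufficiently large $n$, Inequality~\eqref{eq:key}
can be deduced from the character bounds of Larsen and Shalev~\cite{LS};
see Parzanchevski and Puder~\cite{PP} for related asymptotic results. Our
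proof rests instead on an exact inequality for rim hooks
(Lemma~\ref{lem:rim}). It works for every $n$, gives all the cases of
equality and needs no computer.

\section{The Class Graphs}

For a derangement $g$, let $X(g)$ be the graph on $S(n)$ in which $\pi$
and $\sigma$ are adjacent if $\pi^{-1}\sigma$ is conjugate to $g$. Its
independent sets are the sets that avoid $g$. Let $T_g$ be its adjacency
matrix divided by its valency.

For a partition $\la$ of $n$, let $\chi_\la$ be the corresponding
character, $f_\la=\chi_\la(1)$ its degree and $\la'$ the conjugate
partition. The \textsl{$\la$-module} is the $\chi_\la$-isotypic part of
the space of real functions on $S(n)$. These modules are mutually
orthogonal, and $T_g$ acts on the $\la$-module as the scalar
$\chi_\la(g)/f_\la$. Multiplication by the sign character exchanges the
$\la$-module and the $\la'$-module. The \textsl{level} of $\la$, and of
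its module, is $n-\max\{\la_1,\la'_1\}$. So $[n]$ and $[1^n]$ have level
zero, while $[n-1,1]$ and its conjugate have level one. For the standard
facts about characters that we use, see~\cite{JK}.

Put $N=n!/2$ and let $v_S$ denote the characteristic vector of a set $S$.
If $S$ lies in a coset $H$ of $A(n)$, we call $\alpha=|S|/N$ its
\textsl{density} and define
\[
u_S=v_S-\alpha v_H .
\]
This vector is orthogonal to both modules of level zero, and
$\|u_S\|^2=\alpha(1-\alpha)N$. Suppose that $S'$ has density $\alpha'$ in
the coset $Hg$. The matrix $T_g$ is symmetric and exchanges $v_H$ and
$v_{Hg}$, so
\begin{equation}\label{eq:count}
v_S^TT_gv_{S'}=\alpha\alpha'N+u_S^TT_gu_{S'}.
\end{equation}
The left side is zero if and only if no edge of $X(g)$ joins $S$ to $S'$.
This gives the usual ratio bound of Delsarte and Hoffman.

\begin{lemma}\label{lem:ratio}
Let $g$ be an even derangement for which \eqref{eq:key} holds for all
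$\chi$. If $S$ lies in a coset of $A(n)$ and avoids $g$, then its density
is at most $1/n$. If equality holds, then $T_gu_S=-u_S/(n-1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:count} we have
$0\ge\alpha^2N-\alpha(1-\alpha)N/(n-1)$, so $\alpha\le1/n$. If
$\alpha=1/n$, then $u_S^TT_gu_S=-\|u_S\|^2/(n-1)$, and no eigenvalue of
$T_g$ is less than $-1/(n-1)$.
\end{proof}

\section{Rim Hooks}

For $\la\vdash n$ and a derangement $g\in S(n)$, define
\[
\beta_\la(g)=(n-1)\frac{|\chi_\la(g)|}{f_\la}.
\]
Then $\beta_\la=\beta_{\la'}$, and $\beta_\la(g)=1$ if $\la$ has level
one. In this section we show that the inequality $\beta\le1$ is preserved,
and becomes strict, when cycles are added to $g$.

\begin{lemma}\label{lem:rim}
Let $\la\vdash n$ have level at least two and suppose that $\la$ is not a
rectangle. Let $n=m+k$ with $k\ge2$ and $m\ge4$, and let $\cR$ be the set
of $\mu\vdash m$ such that $\la/\mu$ is a rim hook. Then
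\[
\sum_{\mu\in\cR}f_\mu<\frac{m-1}{n-1}\,f_\la .
\]
\end{lemma}

\begin{proof}
We may assume that $\cR$ is not empty. By the branching rule
$f_\la=\sum_{\nu\vdash m}f_{\la/\nu}f_\nu$, where $f_{\la/\nu}$ counts the
standard tableaux of shape $\la/\nu$. Put $a_\nu=f_{\la/\nu}-1$ if
$\nu\in\cR$, and $a_\nu=f_{\la/\nu}$ otherwise. Then $a_\nu\ge0$, and we
must prove that
\begin{equation}\label{eq:spare}
k\sum_{\mu\in\cR}f_\mu<(m-1)\sum_{\nu\vdash m}a_\nu f_\nu .
\end{equation}
Call $\mu\in\cR$ \textsl{straight} if $\la/\mu$ lies in one row or one
column, and \textsl{bent} otherwise.

Suppose that $\mu$ is bent and $\la/\mu$ has $l+1$ rows, so that
$1\le l\le k-2$. The skew character of $\la/\mu$ contains
$\chi_{[k-l,1^l]}$, whose degree is $\binom{k-1}{l}\ge k-1$. Hence
\begin{equation}\label{eq:bent}
(m-1)a_\mu\ge(m-1)(k-2)\ge k .
\end{equation}
So the term of $\mu$ on the left of \eqref{eq:spare} is at most its term
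on the right.

Suppose that $\mu$ is straight. By symmetry, let $\la/\mu$ lie in row $i$.
Since $\la$ is not a rectangle, it has a corner box in another row. Let
$\nu(\mu)$ be obtained from $\la$ by deleting this corner and the last
$k-1$ boxes of row $i$. The corner shares no row or column with those
boxes. So $\nu(\mu)\notin\cR$ and $a_{\nu(\mu)}=k$. Also $\nu(\mu)$ is not
a rectangle. Indeed, if $i>1$ then its rows $i-1$ and $i$ are non-empty
and have different lengths. If $i=1$ then its first row is longer than its
second, and the second is non-empty because $\la\ne[n-1,1]$.

Now $\mu$ is obtained from $\nu(\mu)$ by moving one box. Let $\nu\vdash m$
have $r\ge2$ corners. Restricting $\chi_\nu$ to $S(m-1)$ and inducing back
gives $r$ copies of $\chi_\nu$, and one copy of $\chi_\mu$ for each
$\mu\ne\nu$ obtained from $\nu$ by moving one box. Comparing degrees,
\[
\sum_{\mu:\,\nu(\mu)=\nu}f_\mu\le(m-r)f_\nu<(m-1)f_\nu .
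\]
So the straight terms on the left of \eqref{eq:spare} are outweighed by
the terms of the partitions $\nu(\mu)$ on the right. This proves
\eqref{eq:spare} if there is a straight $\mu$.

If every $\mu\in\cR$ is bent, then by \eqref{eq:bent} we are done unless
$k=3$, $m=4$ and every $\nu\vdash4$ contained in $\la$ belongs to $\cR$.
In that case the restriction of $\chi_\la$ to $S(3)$ would be a multiple
of $\chi_{[2,1]}$. This is false, because $\la$ contains $[3]$ or $[1^3]$.
\end{proof}

The Murnaghan-Nakayama rule now gives the following.

\begin{corollary}\label{cor:rim}
With the hypotheses of Lemma~\ref{lem:rim}, let $g$ be the product of a
$k$-cycle and a derangement $g'$ of the other $m$ points. If
$\beta_\mu(g')\le1$ for all $\mu\in\cR$, then $\beta_\la(g)<1$.\qed
\end{corollary}

Rectangles need a separate argument. Let $\la$ be a rectangle with $r$
rows and $s$ columns, and let $n=rs=m+k$. For $\nu\vdash k$ contained in
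$\la$, let $\bar\nu$ be the partition such that $\la/\bar\nu$ is $\nu$
rotated by a half turn. The restriction of $\chi_\la$ to
$S(m)\times S(k)$ is $\sum_\nu\chi_{\bar\nu}\otimes\chi_\nu$. So the
proportion of the restriction to $S(k)$ that has type $\nu$ is
\begin{equation}\label{eq:pnu}
p_\nu=\frac{f_\nu f_{\bar\nu}}{f_\la}
=\frac{f_\nu^2\,m!}{k!\,n!}\prod_{(i,j)\in\nu}(r+j-i)(s-j+i).
\end{equation}
The second equality comes from the hook length formula; see
Stanley~\cite{St}.

\begin{lemma}\label{lem:rect}
Let $\la$ be as above, with $r,s\ge3$ and $n\ge12$. Let $g''$ be either a
$k$-cycle with $3\le k\le n/2$, or a product of two disjoint
transpositions with $k=4$. Let $g=g'g''$, where $g'$ is a derangement of
the other $m$ points. If $\beta_{\bar\nu}(g')\le1$ whenever
$\chi_\nu(g'')\ne0$, then $\beta_\la(g)<1$.
\end{lemma}

\begin{proof}
It is enough to show that
\[
\theta=\sum_\nu p_\nu\frac{|\chi_\nu(g'')|}{f_\nu}<\frac{m-1}{n-1}.
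\]
Since $r^2+s^2\le9+n^2/9$, we have
\[
w=\frac{(r^2-1)(s^2-1)}{(n-1)(n-2)}
\ge\frac89\cdot\frac{n^2-9}{(n-1)(n-2)}\ge\frac89 .
\]
From \eqref{eq:pnu} we get $p_{[2,1]}=2w/3\ge16/27$ and
\[
p_{[3,1]}+p_{[2,1,1]}=\frac{3w(n-4)}{4(n-3)}\ge\frac{16}{27},\qquad
p_{[2,2]}=\frac{wn}{6(n-3)}\ge\frac4{27}.
\]
If $k=3$, then $\theta\le1-\frac12\cdot\frac{16}{27}<\frac8{11}$. If
$k=4$, then for either type of $g''$ we have
$\theta\le1-\frac23\cdot\frac{16}{27}<\frac7{11}$. If $k\ge5$, then
restricting further to $S(4)$ shows that
\[
p_{[k]}+p_{[1^k]}\le p_{[4]}+p_{[1^4]}\le\frac7{27}.
\]
Every other $\nu$ has $|\chi_\nu(g'')|/f_\nu\le1/(k-1)\le1/4$, so
$\theta\le\frac49<\frac5{11}$. In each case the last fraction is at most
$(m-1)/(n-1)$, since $n\ge12$ and $k\le n/2$.
\end{proof}

\section{Eigenvalues of $X(g)$}

In this section we find every eigenvalue of $T_g$ whose absolute value is
at least $1/(n-1)$.

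\begin{theorem}\label{thm:char}
Let $g\in S(n)$ be a derangement and let $\la\vdash n$ have level at least
two. Then $\beta_\la(g)<1$, unless $\la$ or $\la'$ appears with the type
of $g$ in Table~\ref{tab:exc}.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{c|l|l|l}
$\beta_\la(g)$ & $\la$ & type of $g$ & $\chi_\la(g)$\\ \hline
$>1$ & $[n-2,2]$ & $2^{n/2}$ & $n/2$\\
 & $[q,q]$, $3\le q\le7$ & $2^q$ & $(-1)^q\binom{q}{\lfloor q/2\rfloor}$\\
 & $[3,3]$ & $3^2$ & $2$\\
 & $[3,3,3]$ & $3^3$ & $6$\\ \hline
$=1$ & $[n-2,1,1]$ & $2^{n/2}$ & $1-n/2$\\
 & $[3,3]$ & $(4,2)$ & $-1$\\
 & $[4,4]$ & $(4,4)$, $(4,2,2)$, $(3,3,2)$ & $2$, $2$, $-2$\\
 & $[5,3]$, $[4,2,2]$, $[3,3,2]$ & $2^4$ & $-4$, $8$, $-6$\\
 & $[6,4]$ & $2^5$ & $10$
\end{tabular}
\caption{The exceptions in Theorem~\ref{thm:char}.}\label{tab:exc}
\end{table}

We will use four known facts.
\begin{enumerate}[(F1)]
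\item $\chi_{[n-q,q]}(g)$ is the number of $g$-invariant sets of size $q$
minus the number of size $q-1$.
\item $\sum_\la\chi_\la(g)^2$ is the order of the centralizer of $g$.
\item If $g$ has type $2^{n/2}$, then $\beta_\la(g)$ is either $0$ or
$O(\la)/(n-3)!!$, where $O(\la)$ is the product of the odd hook lengths of
$\la$ and $(n-3)!!=1\cdot3\cdots(n-3)$. This is the hook formula for
domino tableaux~\cite{FL}, divided by the usual hook formula.
\item If $n\ge7$ and $\la$ has level at least two, then
$f_\la\ge n(n-3)/2$ unless $\la$ or $\la'$ is $[4,4]$. (See
Rasala~\cite{Ra} for $n\ge9$; for $n=7,8$ use the hook formula.)
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
We use induction on $n$, replacing $\la$ by $\la'$ when convenient. For
$n\le6$ the result can be read from the character tables, so assume that
$n\ge7$. If $g$ is an $n$-cycle, then $\chi_\la(g)=0$ unless $\la$ is a
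hook, and in that case $|\chi_\la(g)|=1$ and $f_\la>n-1$. So we also
assume that $g$ has at least two cycles.

\medskip\noindent\textbf{Case 1.} $\la=[q,q]$ with $q\ge4$.

If $g$ has $c$ cycles, then (F1) and Sperner's theorem give
$|\chi_\la(g)|\le\binom{c}{\lfloor c/2\rfloor}$. The degree $f_\la$ is a
Catalan number, and we have the following values.
\[
\begin{array}{c|ccccc}
q&4&5&6&7&8\\ \hline
f_\la/(n-1)&2&14/3&12&33&286/3\\
\binom{q}{\lfloor q/2\rfloor}&6&10&20&35&70
\end{array}
\]
When $q$ increases by one, the first row is multiplied by
$2(2q-1)/(q+2)>2$ and the second by at most $2$. Since $c\le q$, this
settles $q\ge8$. For $q\le7$ the involutions are in Table~\ref{tab:exc},
and otherwise $c\le q-1$. This settles $q=6$ and $q=7$, and also $q=5$
when $c\le3$. The types $(4,2,2,2)$ and $(3,3,2,2)$ give the values $-4$
and $3$. For $q=4$, the types $(6,2)$ and $(5,3)$ give $0$ and $-1$, and
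the remaining types are in the table.

\medskip\noindent\textbf{Case 2.} $\la=[3,3,3]$.

Here $f_\la=42$, so we need $|\chi_\la(g)|\le5$. The value is zero if $g$
is odd or has a cycle of length more than five. If $g$ has a $5$-cycle,
then $|\chi_\la(g)|\le f_{[2,2]}=2$. For the type $(4,3,2)$, (F2) gives
$\chi_\la(g)^2\le24$. The only other type is $3^3$.

\medskip\noindent\textbf{Case 3.} $\la$ is not a rectangle.

Let $g'$ be obtained from $g$ by deleting a shortest cycle. Let its length
be $k$, so that $m=n-k\ge\max\{k,4\}$. By Corollary~\ref{cor:rim} we may
assume that $\beta_\mu(g')>1$ for some $\mu\in\cR$. By induction, either
$\mu$ has level zero or $(\mu,g')$ is in the upper part of
Table~\ref{tab:exc}, up to conjugation. This leaves three possibilities.

\smallskip
\textsl{(i) $\mu=[m]$.} Since $k\le m$ and $\la\ne[n]$, we have
$\la=[m,\nu]$ for a hook $\nu\vdash k$. Expanding the Jacobi-Trudi
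determinant along its first row gives
\[
s_\la=\sum_{j=0}^k(-1)^jh_{m+j}\,s_{\nu/[1^j]} .
\]
The character of the $j$-th term vanishes at $g$ unless $g$ has an
invariant set of size $k-j$, so only $j=0$ and $j=k$ contribute. Let $c$
be the number of $k$-cycles of $g$. Then $\chi_\la(g)=(-1)^{k-1}(c-1)$ if
$\nu=[1^k]$, and $\chi_\la(g)=\pm c$ otherwise. If $g$ is an involution,
we get the entries $[n-2,2]$ and $[n-2,1,1]$ of the table. If not, then
$c\le(n-3)/2$, and (F4) gives $\beta_\la(g)\le(n-1)/n$.

\smallskip
\textsl{(ii) $g'$ is an involution, and $\mu=[n-4,2]$ or $\mu=[q,q]$ with
$3\le q\le7$.} Then $g$ is an involution, $n\ge8$, and $\la$ is obtained
by adding a domino to $\mu$. If $\mu=[n-4,2]$, then $\la$ is $[n-2,2]$ or
one of
\[
[n-4,4],\qquad[n-4,2,2],\qquad[n-4,2,1,1].
\]
By (F3) the values of $\beta_\la(g)$ for these three partitions are
\[
\frac3{n-7},\qquad\frac3{n-5},\qquad\frac{n-1}{(n-3)(n-5)}.
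\]
They are less than one except for $[4,4]$, $[6,4]$ and $[4,2,2]$. If
$\mu=[q,q]$, there are three choices for $\la$ that are not rectangles,
with the following values of $O(\la)$.
\[
\begin{array}{c|ccccc}
q&3&4&5&6&7\\ \hline
{[q+2,q]}&15&105&525&4725&33075\\
{[q,q,2]}&15&75&315&2205&14175\\
{[q,q,1,1]}&15&63&315&2025&14175\\ \hline
(n-3)!!&15&105&945&10395&135135
\end{array}
\]
So $\beta_\la(g)\le1$, with equality only for $[5,3]$, $[6,4]$, $[3,3,2]$
and $[3,3,1,1]=[4,2,2]'$.

\smallskip
\textsl{(iii) $g'$ has type $3^2$ and $\mu=[3,3]$, or $g'$ has type $3^3$
and $\mu=[3,3,3]$.} Then $k$ is $2$ or $3$.

If $g$ has type $(3,3,2)$, then $\la$ is $[5,3]$, $[3,3,2]$ or
$[3,3,1,1]$, of degree $28$, $42$ or $56$. The first has
$\chi_\la(g)=1$ by (F1). The centralizer of $g$ has order $36$, so the
others have $|\chi_\la(g)|\le5$ by (F2).

If $g$ has type $3^3$, then $\la$ is $[6,3]$, $[5,4]$, $[3,3,2,1]$ or
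$[3,3,1,1,1]$, of degree $48$, $42$, $168$ or $120$. The first two have
$|\chi_\la(g)|=3$ by (F1). The centralizer has order $162$, so the others
have $|\chi_\la(g)|\le12$.

If $g$ has type $(3,3,3,2)$ or $3^4$, then up to conjugation $\la$ is one
of $[5,3,3]$, $[4,4,3]$, $[6,3,3]$, $[5,4,3]$. Each contains $[5,3,3]$ or
$[4,4,3]$, whose degrees are $660$ and $462$, so $f_\la\ge462$. The
centralizer has order at most $1944$ and $\la\ne\la'$, so
$|\chi_\la(g)|\le31$. The same estimates apply to $\la=[4,4,4]$ with the
type $3^4$.

In all of these cases $\beta_\la(g)<1$.

\medskip\noindent\textbf{Case 4.} $\la$ is an $r\times s$ rectangle with
$r,s\ge3$ and $n\ge12$.

The largest hook length is $r+s-1\le n/2$, so we may assume that no cycle
of $g$ is longer than $n/2$. We apply Lemma~\ref{lem:rect}.

If $g$ has two $2$-cycles, let $g''$ be their product. Deleting four boxes
from $\la$ cannot leave $[3,3,3]$, and it leaves at most two rows or at
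most two columns only if $n=12$. So by induction the lemma applies unless
$g$ has type $2^6$. For that type (F3) gives
$\beta_{[4,4,4]}(g)=675/945<1$.

Otherwise let $g''$ be a shortest cycle among those of length at least
three. If $\chi_\nu(g'')\ne0$ then $\nu$ is a hook, so $\bar\nu$ contains
$[2,2]$ and does not have level zero. Also $g'$ is not an involution. So
the lemma applies unless $g'$ has type $3^2$ or $3^3$. Then $k=3$, so $g$
has type $3^4$, and this was covered in Case~3(iii).
\end{proof}

If $g$ is even, then $\chi_\la(g)=\chi_{\la'}(g)$, and every entry in the
upper part of Table~\ref{tab:exc} that applies to $g$ is positive. This
proves Inequality~\eqref{eq:key}, and the lower part gives the cases of
equality.

\begin{corollary}\label{cor:least}
If $g$ is an even derangement, then the least eigenvalue of $T_g$ is
$-1/(n-1)$. Its eigenspace is the sum of the modules of level one and the
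modules of the following partitions and their conjugates:
\begin{enumerate}[(a)]
\item $[n-2,1,1]$, if $g$ is an involution;
\item $[5,3]$ and $[3,3,2]$, if $g$ has type $2^4$;
\item $[3,3]$, if $g$ has type $(4,2)$.\qed
\end{enumerate}
\end{corollary}

For each $n\ge5$ there is an even derangement to which none of (a), (b)
and (c) applies. Summing over the even types, we see that the least
eigenvalue of the derangement graph of $A(n)$ belongs only to the standard
representation. This was conjectured by
Ahmadi~\cite[Conjecture~6.2.3]{Ah}.

\section{The Modules of Level One}

A \textsl{half-star} is the intersection of a set $S_{i,j}$ with a coset
of $A(n)$. Ku and Wong~\cite{KW} proved that, for $n\ge5$, every
intersecting subset of $A(n)$ of size $(n-1)!/2$ is a half-star; another
proof is given by Ahmadi and Meagher~\cite{AM}. Translation preserves
every module and the class of half-stars, so in the next two proofs we may
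assume that $S\subseteq A(n)$.

\begin{lemma}\label{lem:one}
Let $n\ge5$ and let $S$ have density $1/n$ in a coset of $A(n)$. If $u_S$
lies in the sum of the modules of level one, then $S$ is a half-star.
\end{lemma}

\begin{proof}
We have $T_gu_S=-u_S/(n-1)$ for every even derangement $g$. By
\eqref{eq:count}, $S$ avoids every even derangement. So $S$ is
intersecting, and the theorem of Ku and Wong applies.
\end{proof}

To deal with the type $(4,2)$, recall that an outer automorphism of $S(6)$
preserves this type and exchanges the transpositions with the type $2^3$.
It also exchanges the two modules of level one with the modules of $[3,3]$
and $[2,2,2]$.

\begin{lemma}\label{lem:six}
Let $S$ have density $1/6$ in a coset of $A(6)$ and avoid the type
$(4,2)$. Then either $S$ or its image under an outer automorphism is a
half-star.
\end{lemma}

\begin{proof}
Let $V$ and $W$ be the representations of $A(6)$ given by $[5,1]$ and
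$[3,3]$, and let $\E$ denote the average over $A(6)$. By
Lemma~\ref{lem:ratio} and Corollary~\ref{cor:least}, on $A(6)$ we have
$u_S=x+y$, where $x$ and $y$ are combinations of matrix coefficients of
$V$ and $W$ respectively. The values of $u_S$ are $5/6$ and $-1/6$, so
\begin{equation}\label{eq:quad}
(x+y)^2=\frac23(x+y)+\frac5{36},\qquad \E x^2+\E y^2=\frac5{36}.
\end{equation}
The constituents of $V\otimes V$ are $V$ and three representations of
degrees $1$, $9$ and $10$. Hence $\E x^2y=0$, and the outer automorphism
gives $\E xy^2=0$. Multiplying the first equation in \eqref{eq:quad} by
$x$ and averaging, we get $\E x^3=\frac23\E x^2$.

Write $x(\pi)=\sum_iM_{i,\pi(i)}$, where all row and column sums of the
matrix $M$ are zero, and put $\|M\|^2=\sum M_{i,j}^2$. Since $A(6)$ is
$3$-transitive, expanding the powers of $x$ gives
\[
\E x^2=\frac15\|M\|^2,\qquad \E x^3=\frac3{10}\sum_{i,j}M_{i,j}^3 .
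\]
Let $\kappa=1/\sqrt{30}$. A unit vector $z\in\mathbb R^6$ with sum zero
has all entries at most $5\kappa$. Summing the inequalities
$(z_j-5\kappa)(z_j+\kappa)^2\le0$ gives $\sum z_j^3\le4\kappa$. Applying
this to each row of $M$, we find that
\[
\frac49\|M\|^2=\sum_{i,j}M_{i,j}^3\le4\kappa\|M\|^3 .
\]
So either $x=0$ or $\E x^2\ge2/27$. The same holds for $y$, by the outer
automorphism. Since $4/27>5/36$, one of $x$ and $y$ is zero, and
Lemma~\ref{lem:one} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $S_0$ and $S_1$ be the sets of even and odd elements of $S$. By
Corollary~\ref{cor:least} and Lemma~\ref{lem:ratio}, each has size at most
$(n-1)!/2$. This proves (a).

Now assume that $|S|=(n-1)!$ and that $S$ avoids an odd derangement $h$.
Derangements of both parities exist only for $n\ge4$. If $n=4$ there are
just two types of derangement, so $S$ is intersecting and
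Theorem~\ref{thm:ck} applies. Assume that $n\ge5$.

Both $S_0$ and $S_1$ have density $1/n$, so $u_0=u_{S_0}$ and
$u_1=u_{S_1}$ lie in the eigenspace described in
Corollary~\ref{cor:least}. No edge of $X(h)$ joins $S_0$ to $S_1$, so
\eqref{eq:count} gives
\begin{equation}\label{eq:cs}
u_0^TT_hu_1=-\frac N{n^2}=-\frac{\|u_0\|\,\|u_1\|}{n-1}.
\end{equation}

\medskip\noindent\textbf{Case 1.} The pair of types of $g$ and $h$ is not
$(4,2)$ and $2^3$.

If $g$ is an involution then $h$ is not, since they have different signs.
If $g$ has type $(4,2)$ then $h$ is a $6$-cycle. So by
Theorem~\ref{thm:char}, each partition $\la$ that is listed for $g$ in
Corollary~\ref{cor:least} has $\beta_\la(h)<1$. It follows that
$\|T_hu_1\|\le\|u_1\|/(n-1)$, with equality only if $u_1$ lies in the
modules of level one. By \eqref{eq:cs} and the Cauchy-Schwarz inequality,
equality does hold and
\[
u_0=-(n-1)T_hu_1 .
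\]
By Lemma~\ref{lem:one}, $S_1$ is the set of odd elements of some
$S_{i,j}$. The last equation shows that $S_1$ determines $S_0$. Since
$S_{i,j}$ satisfies the same hypotheses as $S$, we have $S=S_{i,j}$.

\medskip\noindent\textbf{Case 2.} $g$ has type $(4,2)$ and $h$ has type
$2^3$.

By Lemma~\ref{lem:six}, each of $u_0$ and $u_1$ lies either in the modules
of level one or in the modules of $[3,3]$ and $[2,2,2]$. The same
alternative holds for both, since $u_0^TT_hu_1\ne0$. If it is the first,
we finish as in Case~1. If it is the second, an outer automorphism takes
$S_0$ and $S_1$ to an even and an odd half-star such that no element of
one differs from an element of the other by a transposition. This is
impossible, because any even permutation can be moved into a given set
$S_{k,l}$ by multiplying it by one transposition.\qed

\medskip
The same eigenvalues give a version for two sets. When all derangements
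are forbidden, the bound is due to Ellis, Friedgut and Pilpel~\cite{EFP}.

\begin{corollary}
Let $g$ be an even and $h$ an odd derangement, neither of which is an
involution or has type $3^2$ or $3^3$. Let $S,S'\subseteq S(n)$. If
$\pi^{-1}\sigma$ is conjugate to neither $g$ nor $h$ for all $\pi\in S$
and $\sigma\in S'$, then $|S|\,|S'|\le((n-1)!)^2$.
\end{corollary}

\begin{proof}
Put $\gamma=|S|/n!$ and $\gamma'=|S'|/n!$. The matrix $(T_g+T_h)/2$
annihilates the sign character, so by Theorem~\ref{thm:char} it has norm
at most $1/(n-1)$ on the vectors with sum zero. Hence
\[
(n-1)\gamma\gamma'\le\sqrt{\gamma(1-\gamma)\gamma'(1-\gamma')}
\le\sqrt{\gamma\gamma'}\,\bigl(1-\sqrt{\gamma\gamma'}\bigr),
\]
and so $\sqrt{\gamma\gamma'}\le1/n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:single}}

Part (a) is trivial for $n=3$ and does not arise for $n=4$. For $n\ge5$ it
follows from Corollary~\ref{cor:least} and Lemmas~\ref{lem:ratio},
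\ref{lem:one} and~\ref{lem:six}. Note that an outer automorphism of $S(6)$
takes the even half-stars to the cosets of the transitive copies of
$A(5)$, so these cosets do avoid the type $(4,2)$.

For the rest of this section $g$ has type $2^{n/2}$, where $n\ge12$ is a
multiple of four. The set $R(i,j,a,B)$ has $(n-1)!$ elements, half of them
even. Two elements from the same part of its definition agree at a point.
If $\pi$ is in the first part and $\sigma$ in the second, then
$\pi^{-1}\sigma$ maps $j$ to $i$ but does not map $i$ to $j$. So
$R(i,j,a,B)$ avoids $g$, and so does its set of inverses.

Conversely, let $S\subseteq A(n)$ avoid $g$ and have size $(n-1)!/2$. We
first extend $S$ to the whole of $S(n)$. We use the fact that the
polynomials of degree at most $d$ in the characteristic vectors of the
sets $S_{i,j}$ form the sum of the $\la$-modules with $\la_1\ge n-d$
(see~\cite{EFP}).

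\begin{lemma}\label{lem:extend}
There is a set $U\subseteq S(n)$ of size $(n-1)!$ that avoids $g$, such
that $U\cap A(n)=S$ and $v_U$ lies in the sum of the modules of $[n]$,
$[n-1,1]$ and $[n-2,1,1]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ratio} and Corollary~\ref{cor:least}, $v_S$ lies in the
sum of these three modules and their conjugates. Let $F$ be twice its
projection onto the three modules. Since $v_S=\sgn\cdot v_S$, we have
$v_S=(F+\sgn\cdot F)/2$. So $F$ agrees with $v_S$ on $A(n)$.

The function $D=F^2-F$ has degree at most four and satisfies
$D=-\sgn\cdot D$. So it involves only modules with $\la_1\ge n-4$ and
$\la_1'\ge n-4$. There are no such modules, since $\la_1+\la_1'\le n+1$.
Hence $F=v_U$ for a set $U$. The mean of $F$ is $1/n$ and
$T_gF=(\one-F)/(n-1)$. So $T_gF$ vanishes on $U$, which means that $U$
avoids $g$.
\end{proof}

The next proof restricts $v_U$ to cubes generated by disjoint
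transpositions. This device is used by Dafni, Filmus, Lifshitz, Lindzey
and Vinyals~\cite{DFLLV} to study Boolean functions of low degree on
$S(n)$.

\begin{lemma}\label{lem:two}
For each $\sigma\in U$ there are two points such that $U$ contains every
permutation that agrees with $\sigma$ on these points.
\end{lemma}

\begin{proof}
Call a permutation $\tau$ \textsl{good} if $\sigma\tau\in U$. Let $G$ be
the graph on $\{1,\dots,n\}$ whose edges are the transpositions that are
not good.

Let $P$ be a perfect matching of the complete graph $K_n$. For
$z\in\{\pm1\}^P$, let $\phi(z)$ be $1$ if the product of the
transpositions $e\in P$ with $z_e=-1$ is good, and $0$ otherwise. Then
$\phi$ has degree at most two, so $L(z)=\phi(z)-\phi(-z)$ is a linear
form. Since $U$ avoids $g$, we have $\phi(z)=1$ if and only if $L(z)=1$.
The form $L$ takes only the values $0$ and $\pm1$, so it has at most two
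non-zero coefficients. Also $L(1,\dots,1)=1$, so $L$ is $z_e$ or
$(z_e+z_{e'})/2$. We conclude that:
\begin{enumerate}[(i)]
\item every perfect matching of $K_n$ contains one or two edges of $G$;
\item a product of disjoint transpositions is good if and only if none of
them is an edge of $G$.
\end{enumerate}

As $K_n$ is a union of $n-1$ disjoint perfect matchings, $G$ has at least
$11$ edges. It has no three disjoint edges, so by the Tutte-Berge formula
there is a set $Z$ of vertices with
$|Z|+\sum_C\lfloor|C|/2\rfloor\le2$, where $C$ runs over the components of
$G-Z$. If $Z$ were empty, $G$ would have at most $10$ edges. Hence either
two vertices cover all edges of $G$, or there is a vertex $i$ such that
the edges of $G-i$ form a triangle $jkl$.

We rule out the triangle. Let $Y$ be a set of four points and $K$ the
normal Klein four-group in $\Sym(Y)$. On restriction to $\Sym(Y)$, the
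three characters in Lemma~\ref{lem:extend} involve only $[4]$, $[3,1]$ and
$[2,1,1]$, and $K$ fixes no non-zero vector in the last two. So all six
cosets of $K$ contain the same number of good elements. In particular, the
number of good $3$-cycles on $Y$ is twice the number of good elements of
$K$.

Choose two points $p,q\notin\{i,j,k,l\}$. By (ii), each of $\{j,k,l,p\}$
and $\{j,k,l,q\}$ carries exactly two good $3$-cycles, while
$\{j,k,p,q\}$ carries six. At least two of these six move both $j$ and
$k$. The same holds for the other two sides of the triangle. This gives
six distinct good $3$-cycles, each on $\{j,k,l,p\}$ or $\{j,k,l,q\}$,
which is a contradiction.

So there is a set $Y$ of $n-2$ points that contains no edge of $G$. For
$\tau\in\Sym(Y)$, let $\psi(\tau)$ be the proportion of good elements in
the conjugacy class of $\tau$ in $\Sym(Y)$. By the branching rule, $\psi$
is a linear combination of the characters of $[n-2]$, $[n-3,1]$ and
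$[n-4,1,1]$. On a product of $s$ disjoint transpositions these take the
values
\[
1,\qquad n-3-2s,\qquad\binom{n-3-2s}{2}-s,
\]
which are polynomials in $s$ of degrees $0$, $1$ and $2$. By (ii),
$\psi=1$ for $s=0,1,2$. So $\psi$ is the trivial character, and every
element of $\Sym(Y)$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}(b)]
View a permutation $\pi$ as the perfect matching of $K_{n,n}$ with edges
$(i,\pi(i))$. Let $\cM$ be the set of matchings with two edges all of
whose extensions lie in $U$. By Lemma~\ref{lem:two} every element of $U$
extends a member of $\cM$, so $|\cM|\ge n-1$.

Two permutations are adjacent in $X(g)$ exactly when their union consists
of $4$-cycles. Let $x,y\in\cM$ have no common edge. Unless $x\cup y$ is a
path with four edges, its components can be completed to disjoint
alternating $4$-cycles, and then $x$ and $y$ have adjacent extensions. So
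any two members of $\cM$ either share an edge or form a path with four
edges. In the second case they have the same domain or the same range.

If every two members of $\cM$ share an edge, then all of them contain one
edge $(i,a)$, because $|\cM|>3$. Then $U=S_{i,a}$, which is $R(i,j,a,B)$
with $B$ as large as possible. Otherwise, after inverting all permutations
if necessary, $\cM$ contains
\[
x=\{(i,a),(j,b)\},\qquad y=\{(i,c),(j,a)\},
\]
where $a$, $b$ and $c$ are distinct.

\medskip\noindent\textbf{Case 1.} Every member of $\cM$ has domain
$\{i,j\}$.

The ranges of any two members meet in exactly one point. There are at
least $n-1$ ranges, so they are the pairs that contain $a$, each occurring
once. Thus $U=R(i,j,a,B)$ for some $B$.

\medskip\noindent\textbf{Case 2.} Some member of $\cM$ has another domain.

Any such member shares an edge or its range with $x$, and likewise with
$y$. It cannot share an edge with both or its range with both. So it is
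\[
\{(j,a),(l,b)\}\quad\text{or}\quad\{(i,a),(l,c)\},
\qquad\text{with }l\ne i,j .
\]
Matchings of these two kinds have no common edge, different domains and
different ranges. So only one kind occurs, and by symmetry we may assume
that it is the first. Let $z$ be a member of this kind. A member with
domain $\{i,j\}$ shares an edge or its range with $z$, so it contains
$(j,a)$ or is equal to $x$. It is not $\{(i,b),(j,a)\}$, as this forms a
$4$-cycle with $x$. Hence $U\subseteq R(i,j,a,\{b\})$, and these two sets
have the same size.
\end{proof}

\section{Further Work}

The one case left open by Theorem~\ref{thm:single} is the type $2^4$ in
$A(8)$. The maximum size is $7!/2$ and the sets in
Theorem~\ref{thm:single}(b) attain it. However, the least eigenvalue also
occurs on the modules of $[5,3]$ and $[3,3,2]$, and we do not know whether
these give further extremal sets.

We have only considered derangements. A permutation $g$ with $t-1$ fixed
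points is avoided by every $t$-intersecting family. For $t\ge2$ the
eigenvalue of $T_g$ on the $[n-1,1]$-module is not negative, so the ratio
bound for a single class is no longer tight for the cosets of the
stabilizer of $t$ points. It would be interesting to know whether
Lemma~\ref{lem:rim} has an analogue for weighted sums of classes. Since
that lemma needs no assumption that $n$ is large, an analogue might help
with the values of $n$ that are not covered by~\cite{KKLS}.

\end{document}
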